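\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{pr}{Proposition}
\newtheorem{co}{Corollary}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\F{{\mathbb F}}
\def\calN{{\cal N}}
\def\e{\varepsilon}
\def\pf{\noindent{\bf Proof: \ }}
\def\endpf{\hfill\vrule height6pt width6pt depth0pt\medskip}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{The dependence on $\e$ in embedding subspaces of $L_p$ in $\ell_p^n$ for even $p$
\thanks{AMS subject classification: 46B07}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For even $p\ge4$ and $\e\le(\log k)^{-8}$, we show that the dimension of $\ell_p^n$ needed to $(1+\e)$-embed all $k$-dimensional subspaces of $L_p$ has order $\min\{k^{p/2}\e^{-3/2},k^{(p+1)/2}\e^{-1},k^p\}$. For larger $\e$ this remains true up to a factor $\log^2k$ in the upper bound. For embeddings that only select and weight coordinates, we find the order for all $k$ and $\e$.
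\end{abstract}

Schechtman \cite{sch} deduced from the sparsification theorem of Batson, Spielman and Srivastava \cite{bss} that, for even $p$, every $k$-dimensional subspace of $L_p$ $(1+\e)$-embeds in $\ell_p^n$ with $n\le C_p\e^{-2}k^{p/2}$. He left open whether the dependence on $\e$ is optimal. Let $N_p(k,\e)$ be the least $n$ that works for all such subspaces. We prove that, for even $p\ge4$ and up to constants depending on $p$,
\[
N_p(k,\e)\asymp\min\{k^{p/2}\e^{-3/2},\ k^{(p+1)/2}\e^{-1},\ k^p\}
\qquad\hbox{when }\e\le(\log k)^{-8}.
\]
The lower bound holds for every $\e$. For $\e>(\log k)^{-8}$ our upper bound misses it by a factor of at most $\log^2k$.

The embedding in \cite{sch} is a \emph{weighted restriction}: it keeps $n$ coordinates of a subspace of $\ell_p^m$ and multiplies them by scalars. Let $R_p(k,\e)$ be the least $n$ when only such maps are allowed. We show that its order is always given by the same formula with $\e^{-2}$ in place of $\e^{-3/2}$. The exponent $3/2$ therefore cannot be reached by a better choice of weights. We reach it by also perturbing the coordinates that are kept. Theorem \ref{main} contains the precise statements, and a comparison with earlier work follows its proof.

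Throughout, $p=2q\ge4$ is even, scalars are real, $k\ge2$ and $0<\e<1$. The constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend at most on $p$. Products and powers of vectors are taken coordinatewise. We write $|\cdot|$ for the Euclidean norm, $g$ for a standard Gaussian vector, and $P_E$ for the orthogonal projection onto $E$. Covering numbers are denoted by $\calN$, and $\int_0^\infty\sqrt{\log\calN(T,\|\cdot\|,s)}\,ds$ is the entropy integral of $T$.

Both $N_p$ and $R_p$ are nondecreasing in $k$. By Carath\'eodory's theorem, applied to the monomials of degree $p$ in a basis, every $k$-dimensional subspace of $L_p$ embeds isometrically in $\ell_p^n$ with $n\le k^p$. For a subspace of $\ell_p^m$ this isometry is a weighted restriction. Hence
\begin{equation}\label{car}
N_p(k,\e)\le R_p(k,\e)\le k^p.
\end{equation}

We shall use three results, due respectively to Rothvoss, to Marcus, Spielman and Srivastava, and to Krahmer, Mendelson and Rauhut.

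\begin{thm}[\cite{ro}]\label{ro}
There are absolute constants $\delta_0,c_0,m_0>0$ with the following property. Let $m\ge m_0$, and let $E\subset\R^m$ be a subspace of codimension at most $\delta_0m$. Every closed symmetric convex subset of $E$ whose Gaussian measure in $E$ is at least $1/2$ contains a point of $[-1,1]^m$ with at least $2c_0m$ coordinates equal to $\pm1$.
\end{thm}

\begin{thm}[\cite{mss}]\label{mss}
If $\sum u_iu_i^T\preceq I$ and $|u_i|^2\le\delta$ for all $i$, then the indices can be split into two sets, over each of which the sum has norm at most $(1/\sqrt2+\sqrt\delta)^2$.
\end{thm}

\begin{thm}[\cite{kmr}]\label{kmr}
For a bounded set $\cal A$ of matrices, $\E\sup_{A\in\cal A}|Ag|$ is at most an absolute constant times the sum of $\sup_{A\in\cal A}\|A\|_{HS}$ and the entropy integral of $\cal A$ in the operator norm.
\end{thm}

From \cite{lt} we take Dudley's bound, the contraction principle, and the dual Sudakov inequality $\log\calN(B_2,\|\cdot\|,s)\lesssim(\E\|g\|/s)^2$. We also use Gaussian concentration in the form
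\begin{equation}\label{conc}
\E\max_{j\le t}F_j(g)\le\max_{j\le t}\E F_j(g)+C\lambda\sqrt{\log t}
\qquad(F_j\ \ \lambda\hbox{-Lipschitz}).
\end{equation}
By Jensen's inequality, $\E\|P_Eg\|\le\E\|g\|$ for every seminorm.

\begin{co}\label{col}
Let $m\ge m_0$, and let $B_1,B_2$ be matrices with $m$ rows, the rows of $B_j$ having length at most $\lambda_j$. There is a subspace $E\subset\R^m$ with $\|P_EB_j\|\le C\lambda_j$, $j=1,2$, and with the following property. For every seminorm on $\R^m$ there is $\xi\in[-1,1]^m$ with $\|\xi\|\le2\E\|P_Eg\|$ and at least $c_0m$ coordinates equal to $-1$.
\end{co}

\pf Take $E$ orthogonal to the first $\lfloor\delta_0m/2\rfloor$ left singular vectors of each $B_j$, and use $\|B_j\|_{HS}^2\le m\lambda_j^2$. Then apply Markov's inequality and Theorem \ref{ro}, changing the sign of $\xi$ if necessary.
\endpf

\begin{lm}\label{lewis}
Let $X\subset\ell_p^n$ have dimension $k$, and put $r=n/k^q$. Then $X=\{(\ip{a_i}x)_{i\le n}:x\in\R^k\}$, where at least half of the $a_i$ satisfy $|a_i|\le1$, and $\sum_i\ip{a_i}x^p\ge\frac r2|x|^p$ for all $x$.
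\end{lm}

\pf By Lewis' theorem \cite{le} we can arrange $\sum|a_i|^{p-2}a_ia_i^T=I$. Then $\sum|a_i|^p=k$, and H\"older's inequality gives $|x|^p\le k^{q-1}\sum\ip{a_i}x^p$. Multiply the $a_i$ by $(n/2k)^{1/p}$.
\endpf

We begin with an easier estimate, for which weights are enough.

\begin{pr}\label{easy}
$R_p(k,\e)\lesssim k^{(p+1)/2}/\e$.
\end{pr}

\pf Let $X\subset\ell_p^n$, with $r=n/k^q$ larger than a suitable constant. Let $a_1,\dots,a_m$, $m\ge n/2$, be the vectors of length at most one in Lemma \ref{lewis}. Apply Corollary \ref{col} to the matrix with rows $a_i^{\otimes p}$. On the unit ball, the Gaussian process $x\mapsto\sum_i(P_Eg)_i\ip{a_i}x^p$ has increments of standard deviation at most $C|x^{\otimes p}-y^{\otimes p}|\lesssim|x-y|$. By Dudley's bound its modulus has expected supremum $O(\sqrt k)$. We get $\xi$ with $|\sum_i\xi_i\ip{a_i}x^p|\lesssim\sqrt k\,|x|^p$ for all $x$.

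Give these $m$ coordinates the weights $1+\xi_i$. This deletes at least $c_0n/2$ coordinates, and changes the $p$-th power of the norm on $X$ by a factor $1+O(\sqrt k/r)$. Repeat as long as $r>r_*$. The successive values of $r$ decrease at least geometrically, so the errors add up to $O(\sqrt k/r_*)$. Take $r_*=C\sqrt k/\e$.
\endpf

To do better when $\e>1/k$ we move some of the vectors $a_i$. The motion cancels most of the error made by the weights, and its own cost is of second order. In the proof below these two errors are $\sqrt\tau$ and $r/\tau$, for a parameter $\tau$. Balancing them produces the exponent $3/2$.

\begin{pr}\label{move}
Let $m$ be larger than a suitable constant, $L=\log m$ and $r\ge L^{12}$. Let $a_1,\dots,a_m\in\R^k$ have length at most one, and put
\[
T=\Big\{x:\ |x|\le1,\ \sum_i\ip{a_i}x^p\le r\Big\}.
\]
Then there are $b_1,\dots,b_{m'}\in\R^k$, with $m'\le(1-c)m$, such that
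\[
\Big|\sum_j\ip{b_j}x^p-\sum_i\ip{a_i}x^p\Big|\lesssim r^{1/3}\qquad\hbox{for all }x\in T.
\]
\end{pr}

\pf We may assume $k\le m$. Write $f_x=(\ip{a_i}x)_{i\le m}$ and $\|x\|_*=\|f_x\|_\infty\le|x|$. The dual Sudakov inequality and the volume estimate give
\begin{equation}\label{ent}
\log\calN(T,\|\cdot\|_*,s)\lesssim\min\{L/s^2,\ m\log(3/s)\},\qquad0<s\le1.
\end{equation}
So every subset of $T$ has entropy integral $O(L^{3/2})$ in $\|\cdot\|_*$. Since $2p-4\ge p$, we also have $\|f_x^{p-2}\|_2\le\sqrt r$ for $x\in T$.

\medskip\noindent{\it Step 1: the perturbation.}
Put $\tau=r^{2/3}$ and $v_i=a_i^{\otimes(p-1)}$. For a set $I$ of indices, let $B_I$ be the matrix with rows $v_i$, $i\in I$, and let $A_I=B_I^TB_I$. Apply Theorem \ref{mss} to the vectors $(\sum_jv_jv_j^T+\tau)^{-1/2}v_i$, whose squared lengths are at most $1/\tau$. It gives a partition into sets $I,J$ with $|I|\ge m/2$ and $A_I\preceq\frac34(A_I+A_J+\tau)$, that is, $A_I\preceq3(A_J+\tau)$. Define
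\[
Q=(A_J+\tau)^{-1/2},\qquad S=(B_IQ)(B_JQ)^T:\R^J\to\R^I.
\]
We have $\|B_IQ\|\le\sqrt3$, $\|B_JQ\|\le1$ and $\|Q\|\le\tau^{-1/2}$. Hence
\begin{equation}\label{S}
\|S\|\le\sqrt3,\quad\hbox{and all rows and columns of $S$ have length}\le\sqrt{3/\tau}.
\end{equation}
From now on vectors of $\R^m$ are restricted to $I$ or to $J$ as the context requires. Put $\rho(x)=f_x^{p-1}-Sf_x^{p-1}\in\R^I$. Then $\rho(x)=\tau B_IQ^2x^{\otimes(p-1)}$, so
\begin{equation}\label{rho}
\|\rho(x)\|_2\le\sqrt{3\tau}\qquad(x\in T).
\end{equation}

Given $\xi\in[-1,1]^I$, replace $a_i$ by $(1+\xi_i)^{1/p}a_i$ for $i\in I$, and replace $a_j$ by $a_j-\sum_iS_{ij}\xi_ia_i$ for $j\in J$. Write
\[
h_x(\xi)=S^T(\xi f_x)\in\R^J,\qquad\Psi(x)=f_x^p-p\,f_x\cdot Sf_x^{p-1}\in\R^I.
\]
By the binomial formula, the sum of $p$-th powers changes by
\[
\ip\xi{\Psi(x)}+O\big(\|f_x^{q-1}h_x(\xi)\|_2^2+\|h_x(\xi)\|_p^p\big).
\]
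Let $E\subset\R^I$ be given by Corollary \ref{col} for the two matrices with rows $a_i\otimes v_i$ and $a_i\otimes S_i$, where $S_i$ is the $i$-th row of $S$. Then, for all $x,y,w$,
\begin{equation}\label{E}
\|P_E(f_x\cdot B_Iy)\|_2\lesssim|x||y|,\qquad
\|P_E(f_x\cdot Sw)\|_2\lesssim\tau^{-1/2}|x|\|w\|_2.
\end{equation}
We shall prove, with all suprema over $x\in T$, that
\begin{align}
\E\sup|\ip{P_Eg}{\Psi(x)}|&\lesssim r^{1/3},\label{one}\\
\E\sup\|f_x^{q-1}h_x(g)\|_2&\lesssim r^{1/6},\label{two}\\
\E\sup\|h_x(g)\|_p&\lesssim1.\label{three}
\end{align}
Each supremum is a seminorm of $g$. Applying Corollary \ref{col} to their sum, with weights $r^{-1/3},r^{-1/6},1$, then finishes the proof, since the vectors with $\xi_i=-1$ disappear.

\medskip\noindent{\it Step 2: proof of \eqref{one}.}
With $y=x^{\otimes(p-1)}$ we have $\Psi(x)=f_x\cdot B_I(y-pQ^2A_Jy)$. So \eqref{E} gives $\|P_E\Psi(x)\|_2\lesssim1$ on $T$. Put $\eta=r^{-1/4}L^{-1/2}$. By \eqref{ent}, $T$ is covered by $\exp(CL/\eta^2)$ convex sets of the form
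\[
T_0=\{x\in T:\|x-x_0\|_*\le\eta\},\qquad x_0\in T.
\]
By \eqref{conc}, the left side of \eqref{one} exceeds the largest of the corresponding expectations for these sets by at most $C\sqrt L/\eta=Cr^{1/4}L$.

Fix $T_0$ and put $\Psi_0(x)=\Psi(x)-pf_x\rho(x_0)$. The derivative of $\Psi_0$ at $x\in T_0$ in the direction $v$ is
\[
p\,f_v\cdot(\rho(x)-\rho(x_0))-p(p-1)\,f_x\cdot S(f_x^{p-2}f_v).
\]
By \eqref{S}, $\|\rho(x)-\rho(x_0)\|_2\lesssim\|f_x^{p-1}-f_{x_0}^{p-1}\|_2\lesssim\eta\sqrt r$. Using \eqref{E} for the second term, we obtain
\[
\|P_E(\Psi_0(x)-\Psi_0(x'))\|_2\lesssim\big(\eta\sqrt r+\sqrt{r/\tau}\big)\|x-x'\|_*\qquad(x,x'\in T_0).
\]
Dudley's bound now gives
\[
\E\sup_{T_0}|\ip{P_Eg}{\Psi_0(x)-\Psi_0(x_0)}|\lesssim r^{1/4}L+r^{1/6}L^{3/2}.
\]
The rest of $\Psi(x)$ is $\Psi(x_0)+pf_{x-x_0}\rho(x_0)$. By \eqref{rho}, its contribution is at most
\[
C+2p\,\E\Big|\sum_{i\in I}g_i\,\rho(x_0)_i\,a_i\Big|\lesssim\sqrt\tau=r^{1/3}.
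\]
Since $L\le r^{1/12}$, all these terms are $O(r^{1/3})$.

\medskip\noindent{\it Step 3: proof of \eqref{two}.}
Let $M_x$ be the matrix of $\xi\mapsto f_x^{q-1}h_x(\xi)$. By \eqref{S},
\[
\|M_x\|_{HS}^2=\sum_{i,j}S_{ij}^2f_x(i)^2f_x(j)^{p-2}
\le\sum_{i,j}S_{ij}^2\big(f_x(i)^p+f_x(j)^p\big)\lesssim r/\tau,
\]
and $\|M_x-M_{x'}\|\lesssim\|x-x'\|_*$ on $T$. Theorem \ref{kmr} gives the bound $C(r^{1/6}+L^{3/2})\lesssim r^{1/6}$.

\medskip\noindent{\it Step 4: proof of \eqref{three}.}
By \eqref{S} and Schur's test, the matrix $(S_{ij}^2)$ and its transpose have norm at most $3/\tau$ on $\ell_q$. So for each $v\in2T$,
\[
\E\|h_v(g)\|_p\lesssim\tau^{-1/2}\|f_v\|_p\lesssim r^{-1/12}.
\]
Also $\|S^Ty\|_p\le\|S^Ty\|_2^{1/2}\|S^Ty\|_\infty^{1/2}\lesssim r^{-1/6}\|y\|_2$. Thus $\|h_v(g)\|_p$ is a $Cr^{-1/6}\|v\|_*$-Lipschitz function of $g$.

Approximate $x\in T$ by points $x_j$ of $2^{-j}$-nets of $T$ in $\|\cdot\|_*$, for $0\le j\le t=\lceil\log_2m\rceil$, with $x_0=0$. By \eqref{ent}, $v=x_j-x_{j-1}$ takes at most $\exp(C4^jL)$ values, and each has $\|v\|_*\le3\cdot2^{-j}$. By \eqref{conc}, each level contributes $O(r^{-1/12}+r^{-1/6}\sqrt L)$. The remainder $x-x_t$ contributes $O(\E|g|/m)$. The total is $O(Lr^{-1/12}+L^{3/2}r^{-1/6}+1)=O(1)$.
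\endpf

We turn to lower bounds. The example will be a space of functions on a finite group $G$. Its multiplicative relations force every good embedding to be close to evaluation at $n$ points of $G$. A counting argument then shows that $n$ must be proportional to $|G|$.

For functions on $G$, the norms $\|\cdot\|_s$ and the average $\E_z$ refer to the uniform probability measure. For a subspace $Y\subset\R^G$ put
\[
\|\phi\|_Y=\sup\{|\E_z\phi FF'|:\ F,F'\in Y,\ \|F\|_2,\|F'\|_2\le1\}.
\]
By symmetry one may take $F=F'$ here. The next lemma is in the spirit of the measure estimate of Reis and Rothvoss \cite{rr}.

\begin{lm}\label{damp}
Let $|G|=M$ and $0<\alpha<1$. To each $\sigma\in\{-1,1\}^G$ one can assign $\phi_\sigma\in[-1,1]^G$ with $\|\phi_\sigma-\sigma\|_2\le\alpha$, in such a way that $\E_\sigma\|\phi_\sigma\|_Y\lesssim\alpha^{-1}\sqrt{\dim Y/M}$.
\end{lm}

\pf Let $\Theta=\{\theta\in[0,1]^G:\E_z(1-\theta)\le\alpha^2\}$. Take $\phi_\sigma=\theta\sigma$, where $\theta\in\Theta$ minimizes $\|\theta\sigma\|_Y$. By the minimax theorem,
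\[
\|\phi_\sigma\|_Y=\max_P\min_{\theta\in\Theta}\E_z\theta\sigma P,
\]
where $P$ runs over the convex hull of $\{\pm F^2:F\in Y,\ \|F\|_2\le1\}$. Write $P=P_+-P_-$, where $P_\pm$ are sums of squares of elements of $Y$ and $\E_z(P_++P_-)\le1$. By the mean value theorem,
\[
\alpha^{-2}\big(e^{-\alpha^2P_-}-e^{-\alpha^2P_+}\big)=\theta P
\quad\hbox{with}\quad e^{-\alpha^2(P_++P_-)}\le\theta\le1,
\]
and this $\theta$ belongs to $\Theta$. If $P_+=\sum F_j^2$, then $F=\sum g_jF_j$ satisfies $\E_g\|F\|_2^2\le1$ and $e^{-\alpha^2P_+}=\E_g\cos(\sqrt2\alpha F)$. The same holds for $P_-$. Put
\[
s_j(\sigma)=\sup\big\{|\E_z\sigma(1-\cos(\sqrt2\alpha F))|:\ F\in Y,\ \|F\|_2\le2^j\big\}.
\]
Chebyshev's inequality for $\|F\|_2$ gives $\|\phi_\sigma\|_Y\le2\alpha^{-2}\sum_{j\ge0}4^{1-j}s_j(\sigma)$. The contraction principle gives $\E_\sigma s_j\lesssim\alpha2^j\sqrt{\dim Y/M}$.
\endpf

Here is the example. Let $K,d,r$ be powers of $2$ with
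\begin{equation}\label{par}
d\le K,\qquad d\le r\le dK^{q-1}.
\end{equation}
Put $M=rK^q$ and $u=M/d$, so that $K^q\le u\le K^{p-1}$. Let $U,V$ be coordinate spaces over $\F_2$ with $u$ and $d$ elements, and let $G=U\times V$.

For $s$ in the field $\F_K$ put $\gamma(s)=(s,s^3,\dots,s^{p-1})\in\F_K^q$. Any $p$ or fewer of the vectors $\gamma(s)$, $s\ne0$, are linearly independent over $\F_2$; this is the BCH bound. Fix a map $\beta:\F_K\to V$ whose fibers all have size $K/d$, and injective $\F_2$-linear maps $J_1,\dots,J_p:\F_K^q\to U$, to be chosen shortly. For $z=(y,v)\in G$ define the characters
\[
\chi_{l,s}(z)=(-1)^{J_l\gamma(s)\cdot y}\quad(l<p),\qquad
\chi_{p,s}(z)=(-1)^{J_p\gamma(s)\cdot y+\beta(s)\cdot v},
\]
and the unit vectors $a_l(z)=K^{-1/2}(\chi_{l,s}(z))_{s\in\F_K}\in\R^K$. For each $l$, the $\chi_{l,s}$ with $s\ne0$ are $p$-wise independent signs. So Khintchine's inequality gives
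\begin{equation}\label{khin}
\|\ip{a_l(\cdot)}x\|_p\lesssim K^{-1/2}|x|\qquad(x\in\R^K).
\end{equation}
For $l<p$, $a_l(y,v)=a_l(y)$ does not depend on $v$. For fixed $y$, the vectors $a_p(y,v)$, $v\in V$, are orthonormal. Put
\[
H(z,z')=\prod_j\ip{a_j(z)}{a_j(z')},\qquad H_l(z,z')=\prod_{j\ne l}\ip{a_j(z)}{a_j(z')}.
\]
We claim that the $J_l$ can be chosen so that, for all $z$ and $l$,
\begin{equation}\label{hs}
\sum_{z'}H(z,z')^2\lesssim1,\qquad\sum_{z'}H_l(z,z')^2\lesssim d.
\end{equation}
Indeed, the first sum is $M$ times the probability that $\prod_j\chi_{j,s_j}=\prod_j\chi_{j,s_j'}$, for independent uniform $s_j,s_j'$. The second is the same with the index $l$ omitted. Choose the $J_j$ independently and uniformly. Then $J_j$ sends each nonzero vector to a uniform nonzero element of $U$. So the two sums have expectations at most
\[
M\Big(K^{-p}+\frac1{d(u-1)}\Big)\le3\qquad\hbox{and}\qquad M\Big(K^{1-p}+\frac1{u-1}\Big)\le3d,
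\]
which proves the claim.

Since $M\le K^p$, we can write $G=G_1\times\dots\times G_p$ with $|G_j|\le K$. Each character factors accordingly as $\chi=\chi^{(1)}\cdots\chi^{(p)}$. Let $\Gamma$ consist of all characters of each $G_j$, together with all partial products $\chi_{l,s}^{(1)}\cdots\chi_{l,s}^{(j)}$, $j\le p$. Let $X$ be the span of $\Gamma$; then $\dim X\le2p^2K$. For $\sigma\in\{-1,1\}^G$ let $\mu_\sigma(z)=(1+\sigma(z)/2)/M$, and let $X_\sigma$ be $X$ with the norm of $L_p(\mu_\sigma)$.

The proof of the next lemma uses the linearity test and self-correction of Blum, Luby and Rubinfeld \cite{blr}, with the Fourier argument of \cite{bchks}. Put $\omega(t)=t^2+t^p$.

\begin{lm}\label{rigid}
Suppose $X_\sigma$ $(1+\e)$-embeds in $\ell_p^n$. Then there are a measure $\nu$ on $\{1,\dots,n\}$ of mass $O(1)$, a linear map $f\mapsto\tilde f$ from $X$ to $\R^n$, and points $z_1,\dots,z_n\in G$, such that
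\begin{equation}\label{pol}
\Big|\int\tilde f_1\cdots\tilde f_p\,d\nu-\int f_1\cdots f_p\,d\mu_\sigma\Big|\lesssim\e\prod_l\|f_l\|_p\qquad(f_l\in X),
\end{equation}
\begin{equation}\label{near}
\int\omega\big(\tilde\chi(i)-\chi(z_i)\big)\,d\nu(i)\lesssim\e\qquad(\chi\in\Gamma).
\end{equation}
If the embedding is a weighted restriction, one can take $\tilde f(i)=f(z_i)$.
\end{lm}

\pf Normalize the embedding $T$ so that $\|f\|\le\|Tf\|\le(1+\e)\|f\|$. After a small perturbation, which at most doubles $\e$, we may assume that $T1$ has no zero coordinate. Put $\nu=(T1)^p$ and $\tilde f=Tf/T1$. Then $\tilde1=1$, and \eqref{pol} follows by polarization. For a weighted restriction no perturbation is needed, and $\tilde f(i)$ is the value of $f$ at the $i$-th point kept.

If $\chi,\psi,\chi\psi\in\Gamma$, then
\[
\int(\tilde\chi^2-1)^2(1+\tilde\chi^{p-4})\,d\nu\lesssim\e,\qquad
\int(\tilde\chi\tilde\psi-\widetilde{\chi\psi})^2\,d\nu\lesssim\e.
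\]
To see this, expand the integrands, pad each monomial with ones to degree $p$, and apply \eqref{pol}; the corresponding integrands on $G$ vanish. Let $e_\chi(i)=\pm1$ be the sign of $\tilde\chi(i)$. The first inequality gives $\int\omega(\tilde\chi-e_\chi)\,d\nu\lesssim\e$. If $e_\chi e_\psi\ne e_{\chi\psi}$ at $i$, then either one of the three functions has modulus less than $1/2$ there, or the second integrand is at least $1/4$. Hence
\begin{equation}\label{test}
\nu(e_\chi e_\psi\ne e_{\chi\psi})\lesssim\e.
\end{equation}

Fix $i$ and $j$. Let $\pi_j(i)$ be the proportion of pairs of characters of $G_j$ for which $e_\chi(i)e_\psi(i)\ne e_{\chi\psi}(i)$. For $z\in G_j$ let $\hat e(z)$ be the average of $e_\chi(i)\chi(z)$ over the characters of $G_j$. Then
\[
1-2\pi_j(i)=\sum_z\hat e(z)^3\le\max_z\hat e(z).
\]
Take a maximizer as the $j$-th component of $z_i$. Then $e_\psi(i)\ne\psi(z_i)$ for at most a proportion $\pi_j(i)$ of the characters $\psi$ of $G_j$.

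Now fix a character $\chi$ of $G_j$. If $e_\chi(i)\ne\chi(z_i)$, then for every character $\psi$ of $G_j$ one of the equalities
\[
e_\chi(i)e_\psi(i)=e_{\chi\psi}(i),\qquad e_\psi(i)=\psi(z_i),\qquad e_{\chi\psi}(i)=(\chi\psi)(z_i)
\]
fails. Average over $\psi$, and use \eqref{test} and its consequence $\int\pi_j\,d\nu\lesssim\e$. This gives $\nu\{i:e_\chi(i)\ne\chi(z_i)\}\lesssim\e$. By \eqref{test} and induction on $j$, the same holds for the partial products, and so for all $\chi\in\Gamma$. This proves \eqref{near}.
\endpf

\begin{pr}\label{lower}
There are $c_1,K_0>0$, depending only on $p$, with the following property. Let $K\ge K_0$, $d$ and $r$ be powers of $2$ satisfying \eqref{par}, and let $k\ge2p^2K$. If $\e\le c_1\sqrt d/r$, then $R_p(k,\e)\gtrsim rK^q$. If in addition $\e\le c_1/d$, then $N_p(k,\e)\gtrsim rK^q$.
\end{pr}

\pf Let $n=\lfloor c_2M\rfloor$, with $c_2$ to be chosen; we may assume $n\ge1$. Suppose that every $X_\sigma$ $(1+\e)$-embeds in $\ell_p^n$ by a map of the allowed kind. Let $\nu_\sigma$ be the image under $i\mapsto z_i$ of the measure in Lemma \ref{rigid}. It has mass $O(1)$ and at most $n$ atoms.

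\medskip\noindent{\it Step 1: comparison of $\mu_\sigma$ and $\nu_\sigma$.}
Let $Y$ be the span of the products $\prod_{l\le q}\chi_{l,s_l}$ and $\prod_{l>q}\chi_{l,s_l}$, so that $\dim Y\le2K^q$. For $\phi\in\R^G$ put
\[
H\phi(z)=\sum_{z'}H(z,z')\phi(z'),\qquad D_l\phi(z)=\sum_{z'}H_l(z,z')\phi(z')a_l(z').
\]
We claim that
\begin{equation}\label{key}
\Big|\int H\phi\,d(\mu_\sigma-\nu_\sigma)\Big|\lesssim
\e r\Big(\frac{\|\phi\|_\infty}{\sqrt d}+\|\phi\|_Y\Big)+\Big(\e\int\sum_l|D_l\phi|^2\,d\nu_\sigma\Big)^{1/2},
\end{equation}
and that the last term can be omitted for a weighted restriction.

Consider the multilinear form
\[
P(x_1,\dots,x_p)=\sum_z\phi(z)\prod_l\ip{a_l(z)}{x_l}.
\]
At $a(z)=(a_1(z),\dots,a_p(z))$ its value is $H\phi(z)$, and its gradient in the $l$-th variable is $D_l\phi(z)$. Group the first $q$ factors and the last $q$ factors. By \eqref{khin} and H\"older's inequality,
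\begin{equation}\label{inj}
|P(x_1,\dots,x_p)|\lesssim MK^{-q}\|\phi\|_Y\prod_l|x_l|=r\|\phi\|_Y\prod_l|x_l|.
\end{equation}
We can also write $P$ as a sum of only $u$ products:
\[
P(x_1,\dots,x_p)=\sum_{y\in U}\Big\langle\sum_{v\in V}\phi(y,v)a_p(y,v),x_p\Big\rangle\prod_{l<p}\ip{a_l(y)}{x_l}.
\]
By orthonormality, the sum over $v$ has length at most $\sqrt d\|\phi\|_\infty$. Put $b_l(i)=K^{-1/2}(\tilde\chi_{l,s}(i))_s$. Applying \eqref{pol} and \eqref{khin} to each of the $u$ products gives
\[
\Big|\int P(b(i))\,d\nu(i)-\int H\phi\,d\mu_\sigma\Big|\lesssim\e uK^{-q}\sqrt d\|\phi\|_\infty=\e r\|\phi\|_\infty/\sqrt d.
\]

Write $b_l(i)=a_l(z_i)+h_l(i)$. For a weighted restriction $h_l=0$. In general $\int\omega(|h_l|)\,d\nu\lesssim\e$, by \eqref{near} and Jensen's inequality. Expand $P(b(i))$ by multilinearity and integrate. The term without any $h_l$ gives $\int H\phi\,d\nu_\sigma$. By Cauchy--Schwarz, the terms with one $h_l$ are bounded by the last term of \eqref{key}. By \eqref{inj}, the remaining terms contribute $O(\e r\|\phi\|_Y)$. This proves \eqref{key}.

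\medskip\noindent{\it Step 2: good signs.}
Let $\sigma$ be uniformly random. Since $H(z,z)=1$, the quantity $\E_z\sigma H\sigma$ has mean $1$. By \eqref{hs} its variance is $O(1/M)$, and $\E_\sigma\|H\sigma\|_2^2\lesssim1$. So there is $C_1\ge1$ such that, for large $K_0$, at least three quarters of the $\sigma$ satisfy
\begin{equation}\label{good}
\E_z\sigma H\sigma\ge1/2,\qquad\|H\sigma\|_2\le C_1.
\end{equation}
Apply Lemma \ref{damp} with $\alpha=1/(6C_1)$. At least half of the $\sigma$ satisfy both \eqref{good} and
\[
\|\phi_\sigma\|_Y\lesssim r^{-1/2}\le d^{-1/2}.
\]
Call these signs good. By concentration on the discrete cube, there is $\delta=\delta(\alpha)>0$ such that, for large $M$, every set of at least $2^Me^{-3\delta M}$ sign vectors contains $\sigma,\sigma'$ with $\|\sigma+\sigma'\|_2\le\alpha$.

\medskip\noindent{\it Step 3: counting.}
Let $0<\eta<1$, to be fixed below. For each good $\sigma$, choose a set $B$ of $n$ points containing the support of $\nu_\sigma$. Round the masses of $\nu_\sigma$ up to multiples of $\eta/n$, obtaining a measure $\nu'$ on $B$ of mass $O(1)$. There are at most $(CM/(\eta n))^n$ possible pairs $(B,\nu')$. This is at most $e^{\delta M}$ if $c_2$ is small enough in terms of $\eta$ and $\delta$. Keep the good $\sigma$ that have the most frequent pair, and define the seminorm
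\[
\|\phi\|_\circ=\frac1n\sum_{z\in B}|H\phi(z)|+\Big(\frac1d\int\sum_l|D_l\phi|^2\,d\nu'\Big)^{1/2}.
\]
By \eqref{hs}, $\E\|g\|_\circ\lesssim1$, uniformly in $\eta$, $B$ and $\nu'$. The cube $[-1,1]^G$ lies in the Euclidean ball of radius $\sqrt M$. By the dual Sudakov inequality, it can therefore be divided into at most $e^{\delta M}$ sets of $\|\cdot\|_\circ$-diameter at most $s=C/\sqrt\delta$, where we take $s\ge1$. As $s$ does not depend on $\eta$, we may fix $\eta=1/(4s)$. Keep only those $\sigma$ for which $\phi_\sigma$ lies in the most frequent set.

At least $2^{M-1}e^{-2\delta M}\ge2^Me^{-3\delta M}$ signs remain. So two of them satisfy $\|\sigma+\sigma'\|_2\le\alpha$. The function $\phi=\phi_\sigma-\phi_{\sigma'}$ has
\[
\|\phi\|_\infty\le2,\qquad\|\phi\|_Y\lesssim d^{-1/2},\qquad\|\phi\|_\circ\le s,
\]
and it is within $3\alpha$ in $L_2$ of both $2\sigma$ and $-2\sigma'$. Since $H$ is symmetric, \eqref{good} gives
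\[
\int H\phi\,d(\mu_\sigma-\mu_{\sigma'})=\tfrac12\E_z(\phi H\sigma-\phi H\sigma')\ge\tfrac12(2-6\alpha C_1)=\tfrac12.
\]
On the other hand, $\nu_\sigma,\nu_{\sigma'}\le\nu'$, and these two measures differ by at most $\eta/n$ at each point of $B$. So \eqref{key} bounds the same integral by
\[
\eta s+C\big(\e r/\sqrt d+s\sqrt{\e d}\big),
\]
with the term $s\sqrt{\e d}$ absent for weighted restrictions. Since $\eta s=1/4$, this is a contradiction when $c_1$ is small enough.
\endpf

We can now put the estimates together.

\begin{thm}\label{main}
Let $p\ge4$ be even, $k\ge2$ and $0<\e<1$. Put
\[
\Phi_\kappa=\min\{k^{p/2}\e^{-\kappa},\ k^{(p+1)/2}\e^{-1},\ k^p\}.
\]
Then, with constants depending only on $p$,
\[
R_p(k,\e)\asymp\Phi_2,\qquad
\Phi_{3/2}\lesssim N_p(k,\e)\lesssim k^{p/2}\big(\e^{-3/2}+\e^{-1}\log^4k\big).
\]
Moreover, $N_p(k,\e)\asymp\Phi_{3/2}$ whenever $\e\le(\log k)^{-8}$, and $N_p(k,\e)\lesssim\Phi_{3/2}\log^2k$ for all $\e$.
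\end{thm}

\pf The bound $R_p\lesssim\Phi_2$ combines \cite{sch}, Proposition \ref{easy} and \eqref{car}.

For the upper bound on $N_p$, start from $X\subset\ell_p^n$ with $n\le k^p$, and let $r=n/k^q$ be large. Apply Proposition \ref{move} to the $m\ge n/2$ short vectors of Lemma \ref{lewis}, with the parameter $\max\{r,(\log m)^{12}\}$. Every $x$ with $\sum_{i\le n}\ip{a_i}x^p=r/2$ lies in $T$. So we remove a fixed proportion of the coordinates, and change the $p$-th power of the norm on $X$ by a factor
\[
1+O\big(r^{-2/3}+r^{-1}\log^4k\big).
\]
Iterate as in Proposition \ref{easy}, with $r_*=C(\e^{-3/2}+\e^{-1}\log^4k)$. This gives the stated bound. The upper bounds in the last sentence of the theorem follow from it and from $N_p\le R_p\lesssim\Phi_2$, since $\min\{\e^{-1/2},\e^{1/2}\log^4k\}\le\log^2k$.

For the lower bounds we may assume that $k$ is large. If $\e>c_1$, they follow from $R_p\ge N_p\gtrsim k^{p/2}$, which is witnessed by $\ell_2^k$ \cite{bdgjn}. Otherwise put $t=c_1/\e\ge1$, and let $K$ be the largest power of $2$ with $2p^2K\le k$. Let $d$ be the largest power of $2$ not exceeding $\min\{K,t\}$ in the case of $N_p$, or $\min\{K,t^2\}$ in the case of $R_p$. Let $r$ be the largest power of $2$ not exceeding $\min\{t\sqrt d,dK^{q-1}\}$. Then $r\ge d$, and the hypotheses of Proposition \ref{lower} hold. In the two cases, respectively,
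\[
r\gtrsim\min\{t^{3/2},t\sqrt K,K^q\}\qquad\hbox{and}\qquad r\gtrsim\min\{t^2,t\sqrt K,K^q\}.
\]
Multiplying by $K^q$ gives $\Phi_{3/2}$ and $\Phi_2$.
\endpf

We close with some remarks on these estimates.

The three terms of $\Phi_{3/2}$ are the smallest in the ranges $\e\ge1/k$, $k^{-(p-1)/2}\le\e\le1/k$ and $\e\le k^{-(p-1)/2}$, respectively. Theorem \ref{main} also shows that the bound of \cite{sch} is optimal among weighted restrictions when $\e\ge k^{-1/2}$. For $p=4$, $\ell_2^k$ embeds isometrically in $\ell_4^n$ with $n=O(k^2)$ \cite{ko}, so Euclidean spaces are not the worst case as far as $\e$ is concerned.

For general $p>2$, the logarithm in the bound of Bourgain, Lindenstrauss and Milman \cite{blm} was recently removed by Pellegrino and Teixeira \cite{pt}, with $n\le C_{p,\sigma}\e^{-2-\sigma}k^{p/2}$ for every $\sigma>0$. Dai and Kosov \cite{dk} also obtain $n\le C_{p,\e}k^{p/2}$. Both constructions are weighted restrictions. The best earlier lower bound for such maps that we know is $k^{p/2}/\e+k/\e^2$, up to logarithms; see the discussion in \cite{lmw}. For arbitrary embeddings, Li \cite{li} proves a lower bound $k/\e^2$, up to logarithms, when $p$ is not even, $\e$ is small and $k\gtrsim\log(1/\e)$. His method does not apply to even $p$.

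Repeated partial coloring was used for spectral sparsification in \cite{rr}. Proposition \ref{easy} is an analogue of the coreset bounds of order $\sqrt k/\e$ for kernels in \cite{pht,kl}. To our knowledge, the perturbation in Proposition \ref{move} and the example in Proposition \ref{lower} are new.

Two things are not settled here. First, we have not tracked the dependence of the constants on $p$, which \cite{sch} does. Second, we have not proved $N_p(k,\e)\lesssim k^{p/2}\e^{-3/2}$ for $\e>(\log k)^{-8}$. In particular, for fixed $\e$ and $k\to\infty$ our lower bound is new, but the best upper bound is still that of \cite{sch}. The loss comes only from the factor $L$ in \eqref{ent}. We expect that it can be removed, perhaps by the localization methods of \cite{pt,dk}.

\end{document}
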